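\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\stir}[2]{\genfrac\{\}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\mldeg}{mldeg}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\rk}{rk}

\title{A Matroid Formula for\\ ML Degrees of Determinantal Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
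\maketitle

\begin{abstract}
We give a formula for the maximum likelihood (ML) degree of the variety of $m\times n$ matrices of rank at most $r$, for all $m$, $n$ and $r$. It is a sum of powers of beta invariants of matroids, weighted by Euler characteristics of realization spaces. Among the non-trivial cases, formulas were known only in rank two and corank one. We evaluate the sum for every $n$ and $r$ when $m\le 6$, and in ranks three and five when $m=7$. Its leading coefficient is the number of solutions of the CEGM scattering equations. The method extends to latent class models with one large factor, and it gives the ML degree of symmetric matrices of rank two in terms of Fubini numbers.
\end{abstract}

\section{Introduction}

The subject of this paper is the maximum likelihood (ML) degree of mixtures of independence models. Let $X\subseteq\PP^{N-1}$ be an irreducible variety. Its points with non-zero coordinates and non-zero coordinate sum form the very affine variety
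\[
X^\circ=\{p\in(\CC^*)^N : [p]\in X,\ p_1+\dots+p_N=1\}.
\]
For generic data $u$, the function $\sum_i u_i\log p_i$ has finitely many critical points on the regular locus of $X^\circ$. Their number is the \emph{ML degree} $\mldeg(X)$ \cite{HKS,HS}.

Consider two discrete random variables with $m$ and $n$ states that are independent given a hidden variable with $r$ states. The Zariski closure of this model is the \emph{determinantal variety}
\[
V^r_{m,n}=\{P\in\PP^{mn-1}:\operatorname{rank}P\le r\},\qquad \dim V^r_{m,n}=r(m+n-r)-1.
\]
For $m\le n$, its ML degree is one when $r=1$ or $r=m$. In all other cases $V^r_{m,n}$ is singular along $V^{r-1}_{m,n}$.

\subsection{ML degree and Euler obstruction}

For a constructible function $\varphi$ we write $\int\varphi\,d\chi=\sum_k k\,\chi(\varphi^{-1}(k))$. Given any morphism of complex varieties, this integral can be computed first along the fibers and then over the base. We denote by $\Eu_X$ the \emph{local Euler obstruction} of $X$ \cite{Mac}. This constructible function depends only on the analytic germ of $X$ at a point, equals one at regular points, and is unchanged by taking a product with a smooth variety. We build on the following theorem, whose smooth case is also proved in \cite{Huh}.

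\begin{theorem}[{\cite{FK}, see \cite[Section~2]{RW}}]\label{thm:FK}
If $X$ has dimension $d$, then $\mldeg(X)=(-1)^d\int_{X^\circ}\Eu_X\,d\chi$.
\end{theorem}

\subsection{Results}

The problem of finding $\mldeg(V^r_{m,n})$ goes back to Ho\c{s}ten, Khetan and Sturmfels \cite{HKS}, who computed the first two non-trivial values. Hauenstein, Rodriguez and Sturmfels \cite{HRS} extended the list numerically up to $\mldeg(V^3_{5,5})=61326$ and suggested that these numbers should have a topological explanation. Draisma and Rodriguez \cite{DR} proved that the ranks $r$ and $m+1-r$ have the same ML degree. Rodriguez and Wang \cite{RW} solved the case $r=2$: for fixed $m$ the answer is a sum of exponentials in $n$, with coefficients given by a recursion. To our knowledge, no formula was available for any pair $(m,r)$ with $3\le r\le m-2$. Our answer is stated in terms of matroids.

\begin{definition}
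Let $E$ be a finite set. For a subspace $K\subseteq\CC^E$, let $M_K$ be the matroid of the coordinate functions restricted to $K$. For a matroid $M$ on $E$, let $\mathcal S(M)=\{K:M_K=M\}$ be its stratum in the Grassmannian. If $M$ is connected, its \emph{realization space} is $\cR(M)=\mathcal S(M)/(\CC^*)^E$. The \emph{beta invariant} of $M$ is $\beta(M)=(-1)^{\rk M}\sum_{A\subseteq E}(-1)^{|A|}\rk(A)$.
\end{definition}

\begin{theorem}\label{thm:main}
For all $1\le r\le m\le n$,
\[
\mldeg(V^r_{m,n})=(-1)^{m(r-1)}\sum_M\chi(\cR(M))\,\beta(M)^{n+1},
\]
where $M$ runs over the connected matroids of rank $r$ on $\{0,1,\dots,m\}$.
\end{theorem}

The idea of the proof comes from Clarke, Ho\c{s}ten, Kushnerchuk and Oldekop \cite{CHKO}, who showed that the ML degree of a scaled Segre variety is a beta invariant. They project the model to one factor, discard the strata whose fibers have a torus factor, and are left with a hyperplane arrangement. We apply this to the projection of a matrix to its column space. Each of the $n$ columns contributes one factor $\beta(M)$, and the torus orbits in the Grassmannian contribute one more.

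The weights in Theorem~\ref{thm:main} do not depend on $n$. They satisfy a reciprocity law (Proposition~\ref{prop:reciprocity}), which we use to evaluate the sum in rank three.

\begin{theorem}\label{thm:rank3}
Let $m\in\{5,6,7\}$ and $n\ge m$. Then
\[
\mldeg(V^3_{m,n})=\mldeg(V^{m-2}_{m,n})=\sum_b c_b\,b^{n+1},
\]
with the coefficients $c_b$ of Table~\ref{tab:coefficients}. In particular,
\[
\mldeg(V^3_{5,n})=26\cdot6^{n+1}-120\cdot5^{n+1}+190\cdot4^{n+1}-60\cdot3^{n+1}-180\cdot2^{n+1}+290.
\]
\end{theorem}

\begin{table}[t]
\centering\small
\begin{tabular}{r|rrrrrrrr}
\toprule
$b$&1&2&3&4&5&6&7&8\\
\midrule
$m=5$&$290$&$-180$&$-60$&$190$&$-120$&$26$&&\\
$m=6$&$2450$&$-2030$&$-1400$&$3304$&$-1680$&$4676$&$-12600$&$13650$\\
$m=7$&$17451$&$-18480$&$-15960$&$30324$&$-7728$&$130396$&$-411600$&$602616$\\
\bottomrule
\end{tabular}

\medskip
\begin{tabular}{r|rrrrrrr}
\toprule
$b$&9&10&11&12&13&14&15\\
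\midrule
$m=6$&$-6720$&$1272$&&&&&\\
$m=7$&$-426580$&$-765744$&$2965200$&$-4191600$&$3097920$&$-1189440$&$188112$\\
\bottomrule
\end{tabular}
\caption{The coefficients $c_b$ in rank three. Those not shown are zero.}
\label{tab:coefficients}
\end{table}

Together with Corollary~\ref{cor:rank2}, this gives a closed form for every determinantal variety with at most six rows. For larger $m$, Theorem~\ref{thm:main} leaves the numbers $\chi(\cR(M))$ to be computed. The next result shows that Euler characteristics of this kind cannot be avoided, and it gives the order of growth in all three parameters. Let $X(r,a)$ be the space of $a$ points in linearly general position in $\PP^{r-1}$, modulo projective transformations. Its signed Euler characteristic counts the solutions of the scattering equations of Cachazo, Early, Guevara and Mizera \cite{CEGM}. For $3\le r\le a-3$ it is known in only a few cases \cite{ABF}.

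\begin{theorem}\label{thm:growth}
Let $2\le r\le m-1$. Then
\[
\lim_{n\to\infty}\ \mldeg(V^r_{m,n})\Big/\binom{m-1}{r-1}^{n+1}=|\chi(X(r,m+1))|.
\]
Moreover, if $n\ge m$, $\rho=\min(r-1,m-r)$ and $N=\rho(m+n-2)$, then
\[
\left(\frac{m}{6\rho}\right)^N\le\mldeg(V^r_{m,n})\le\left(\frac{11m}{\rho}\right)^N.
\]
\end{theorem}

The last section treats two other mixture models. Theorem~\ref{thm:latent} extends the formula to latent class models with any number of observed variables, one of which has many states. For two identically distributed variables, the model is the variety $W^r_n$ of symmetric $n\times n$ matrices of rank at most $r$, with entries $2p_{ii}$ on the diagonal and $p_{ij}$ off it. The ML degrees $6,37,270,2341$ of $W^2_n$ for $n=3,4,5,6$ are recorded in \cite{HRS}. We determine the whole sequence.

\begin{theorem}\label{thm:symmetric}
Let $n\ge3$, and let the Fubini number $f_n$ be the number of ordered set partitions of $[n]$. Then $\mldeg(W^2_n)=\mldeg(W^{n-1}_n)=(f_n-1)/2$.
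\end{theorem}

\section{Mixtures of Independence Models}

This section contains the proofs of Theorems~\ref{thm:main}, \ref{thm:rank3} and \ref{thm:growth}. We begin with the Euler obstruction of a determinantal variety.

\begin{proposition}[\cite{GGR,Zha}]\label{prop:Eu}
Let $m\le n$. The Euler obstruction of $V^r_{m,n}$ at a matrix of rank $s$ is $\binom{m-s}{r-s}$.
\end{proposition}

Next we collect some facts about a matroid $M$ of rank $r$ on a set $E$ with $a\ge2$ elements \cite{Cra,BO}. The number $\beta(M)$ is non-negative, it is positive exactly when $M$ is connected, and it equals $\beta(M^*)$. For $1\le r\le a-1$ we also have
\begin{equation}\label{eq:betabound}
\beta(M)\le\binom{a-2}{r-1},\quad\text{with equality if and only if $M$ is uniform.}
\end{equation}
Indeed, for any order on $E$, the beta invariant counts the bases of internal activity one and external activity zero. These contain the first element and avoid the second. If some $r$-set is not a basis, we can order $E$ so that this set contains the first element and avoids the second, and the inequality is then strict.

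For a subspace $K\subseteq\CC^E$ of dimension $r$, let $U_K\subseteq\PP(K)$ be the complement of the coordinate hyperplanes. Inclusion and exclusion give
\begin{equation}\label{eq:chiU}
\chi(U_K)=\sum_{A\subseteq E}(-1)^{|A|}(r-\rk A)=(-1)^{r-1}\beta(M_K).
\end{equation}

Suppose that $M$ is connected, and fix a basis. Each $K\in\mathcal S(M)$ is the row span of a unique matrix $[I_r\mid w]$, with the identity in the columns of the basis. The support of $w$ is a connected bipartite graph on $E$ that depends only on $M$. Exactly one element of the torus $T=(\CC^*)^E/\CC^*$ scales the entries on a fixed spanning tree to one. We identify $\cR(M)$ with the variety of such normalized matrices, so that
\begin{equation}\label{eq:product}
T\times\cR(M)\longrightarrow\mathcal S(M),\qquad(\tau,K)\mapsto\tau K
\end{equation}
is an isomorphism. Equivalently, $\cR(M)$ is the space of point configurations in $\PP^{r-1}$ with matroid $M$, modulo the free action of $\mathrm{PGL}_r$. It is empty if $M$ is not realizable over $\CC$.

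\subsection{Column spaces and beta invariants}

For $L\in\Gr(r,m)$ we define
\[
\widehat L=\{(-x_1-\dots-x_m,\,x_1,\dots,x_m):x\in L\}\subseteq\CC^{\{0,\dots,m\}}.
\]
The map $L\mapsto\widehat L$ identifies $\Gr(r,m)$ with the variety of $r$-dimensional subspaces orthogonal to the all-ones vector $\mathbf 1$. Let $Y_L$ be the set of matrices in $(\CC^*)^{m\times n}$ whose columns lie in $L$ and whose entries sum to one. The next lemma is the counterpart of the fibration argument in \cite{CHKO}.

\begin{lemma}\label{lem:fiber}
For every $n\ge1$ we have $\chi(Y_L)=(-1)^{n-1}\chi(U_{\widehat L})^n$.
\end{lemma}

\begin{proof}
Send a matrix to its vector of column sums $y$, which satisfies $\sum_jy_j=1$. The fiber over $y$ is
\[
\prod_{j=1}^n\{x\in L\cap(\CC^*)^m:x_1+\dots+x_m=y_j\}.
\]
If $y_j\ne0$, the $j$th factor is isomorphic to $U_{\widehat L}$. If $y_j=0$, it is the product of $\CC^*$ with its slice $x_1=1$, so its Euler characteristic is zero. Hence only the base points $y\in(\CC^*)^n$ contribute. They form the complement of $n+1$ general hyperplanes in $\PP^{n-1}$, which has Euler characteristic $(-1)^{n-1}$.
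\end{proof}

\begin{lemma}\label{lem:base}
Let $M$ be a connected matroid of rank $r$ on $\{0,\dots,m\}$. Then
\[
\chi(\{L\in\Gr(r,m):M_{\widehat L}=M\})=(-1)^{m-r}\beta(M)\,\chi(\cR(M)).
\]
\end{lemma}

\begin{proof}
The subspace $\tau K$ is orthogonal to $\mathbf 1$ if and only if $\tau\in K^\perp$. By \eqref{eq:product}, our set is therefore isomorphic to $\{(\tau,K):K\in\cR(M),\ \tau\in U_{K^\perp}\}$. The space $K^\perp$ has dimension $m+1-r$ and matroid $M^*$. By \eqref{eq:chiU}, every fiber of the projection to $\cR(M)$ has Euler characteristic $(-1)^{m-r}\beta(M^*)=(-1)^{m-r}\beta(M)$.
\end{proof}

For $a\ge2$ and $j\ge0$ we set
\[
F_r(a,j)=\sum_M\chi(\cR(M))\left((-1)^{r-1}\beta(M)\right)^j,
\]
where $M$ runs over the connected matroids of rank $r$ on a fixed set of size $a$. Thus $F_1(a,j)=1$, and $F_r(a,j)=0$ for $r\ge a$. Let $e_s(m,n)$ be the Euler characteristic of the set of matrices in $(\CC^*)^{m\times n}$ of rank exactly $s$ whose entries sum to one. In the following proposition we do not assume that $m\le n$.

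\begin{proposition}\label{prop:double}
For all $m,n\ge1$ and $1\le r\le m$,
\[
\sum_{s=1}^r\binom{m-s}{r-s}e_s(m,n)=(-1)^{m+n}F_r(m+1,n+1).
\]
\end{proposition}

\begin{proof}
We compute the Euler characteristic of $\{(L,P):L\in\Gr(r,m),\ P\in Y_L\}$ in two ways. The fiber over a matrix of rank $s$ is $\Gr(r-s,m-s)$, which gives the left side.

Now project to $L$. By Lemma~\ref{lem:fiber} and \eqref{eq:chiU}, the fiber has Euler characteristic $(-1)^{n-1}((-1)^{r-1}\beta(M_{\widehat L}))^n$. This is zero unless $M_{\widehat L}$ is connected. By Lemma~\ref{lem:base}, the stratum of a connected matroid $M$ has Euler characteristic $(-1)^{m-1}\cdot(-1)^{r-1}\beta(M)\cdot\chi(\cR(M))$. Multiplying and summing over $M$ gives the right side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $m\le n$, Proposition~\ref{prop:Eu} shows that the left side in Proposition~\ref{prop:double} is the integral of the Euler obstruction over $(V^r_{m,n})^\circ$. By Theorem~\ref{thm:FK}, the ML degree is $(-1)^k\sum_M\chi(\cR(M))\beta(M)^{n+1}$, where
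\[
k=r(m+n-r)-1+m+n+(r-1)(n+1)\equiv m(r-1)\pmod 2.\qedhere
\]
\end{proof}

Passing to orthogonal complements gives $\cR(M)\cong\cR(M^*)$, and $m(r-1)\equiv m(m-r)$ modulo two. So the numerical part of ML duality holds term by term, as a consequence of matroid duality.

\begin{corollary}[\cite{DR}]\label{cor:duality}
If $m\le n$, then $\mldeg(V^r_{m,n})=\mldeg(V^{m+1-r}_{m,n})$.
\end{corollary}

A connected matroid of rank at least two is given by its partition into parallel classes together with its simplification. The simplification has the same realization space and the same beta invariant. In rank two it is uniform on $k\ge3$ elements. Its beta invariant is then $k-2$, and its realization space is $\cM_{0,k}$, with Euler characteristic
\[
\varepsilon_k=(-1)^{k-3}(k-3)!.
\]
Writing $\stir ak$ for the Stirling numbers of the second kind, we obtain
\begin{equation}\label{eq:F2}
F_2(a,j)=\sum_{k=3}^a\stir ak\varepsilon_k\,(2-k)^j.
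\end{equation}
This gives a closed form for the coefficients computed recursively in \cite{RW}.

\begin{corollary}\label{cor:rank2}
For $2\le m\le n$,
\[
\mldeg(V^2_{m,n})=\mldeg(V^{m-1}_{m,n})=\sum_{b=1}^{m-1}(-1)^{m-1-b}(b-1)!\stir{m+1}{b+2}b^{n+1}.
\]
\end{corollary}

\begin{example}
For $m=3$ the sum is $2^{n+1}-6$. The first term comes from the uniform matroid on four elements, and the second from the six matroids with one parallel pair. For $m=4$ we get $2\cdot3^{n+1}-10\cdot2^{n+1}+25$, with values $191,843,3119$ at $n=4,5,6$, as in \cite{HRS}.
\end{example}

\subsection{Computations in rank three}

Transposing a matrix yields linear relations among the numbers $\chi(\cR(M))$. The use of this symmetry in rank two is due to \cite{RW}.

\begin{proposition}\label{prop:reciprocity}
For $a\ge j\ge2$ we have $F_r(a,j)=\sum_{s=1}^r\binom{a-j}{r-s}F_s(j,a)$. In particular,
\begin{equation}\label{eq:rec3}
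F_3(a,j)=F_3(j,a)+(a-j)F_2(j,a)+\binom{a-j}{2}.
\end{equation}
\end{proposition}

\begin{proof}
Multiply the identity of Proposition~\ref{prop:double} by $z^r$ and sum over $r$. This gives
\[
(1+z)^{1-a}\sum_rF_r(a,j)z^r=(-1)^{a+j}\sum_se_s(a-1,j-1)\left(\frac{z}{1+z}\right)^s.
\]
The right side is symmetric in $a$ and $j$. Hence $\sum_rF_r(a,j)z^r=(1+z)^{a-j}\sum_sF_s(j,a)z^s$.
\end{proof}

Let $C_a(t)=\sum_M\chi(\cR(M))t^{\beta(M)}$, summed over the connected matroids of rank three on $[a]$. Let $G_a(t)$ be the same sum restricted to simple matroids. Then $C_4=G_4=t$ and
\begin{equation}\label{eq:CG}
C_a(t)=\sum_{k=4}^a\stir akG_k(t).
\end{equation}
If $C_a=\sum_bc_bt^b$, then $F_3(a,j)$ is the moment $\sum_bc_bb^j$. Equation~\eqref{eq:rec3} expresses the moments with $2\le j\le a-1$ through smaller ground sets. The next lemma supplies those with $j=0,1$.

We regard a realization of a simple matroid as a configuration of $k$ distinct points in $\PP^2$. It is connected of rank three exactly when no line contains $k-1$ of the points. By \eqref{eq:chiU}, its beta invariant is the Euler characteristic of the set of lines that avoid all the points. Let $\delta=\sum_\ell\binom{|\ell|-1}{2}$, where $\ell$ runs over the lines spanned by the configuration and $|\ell|$ is the number of its points on $\ell$. Since $\sum_\ell\binom{|\ell|}2=\binom k2$, we have
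\begin{equation}\label{eq:delta}
\beta=3-2k+\sum_\ell(|\ell|-1)=\binom{k-2}{2}-\delta.
\end{equation}

\begin{lemma}\label{lem:moments}
For $k\ge5$,
\begin{align*}
G_k(1)&=(4-k)\,G_{k-1}(1)+2(k-1)\,\varepsilon_{k-2},\\
G_k'(1)&=(2-k)\,G'_{k-1}(1)+(k-1)(k-4)\,\varepsilon_{k-2}.
\end{align*}
\end{lemma}

\begin{proof}
Suppose first that the first $k-1$ points form a connected configuration of rank three, with matroid $M$. The last point $p$ ranges over $\PP^2$ minus $k-1$ points, which has Euler characteristic $4-k$. The integral over $p$ of the new beta invariant is the Euler characteristic of the set of pairs $(p,\ell)$ in which the line $\ell$ avoids all $k$ points. For fixed $\ell$, the point $p$ ranges over an affine plane minus $k-1$ points. So this integral is $(2-k)\beta(M)$. These configurations give the first term in each equation.

In the remaining configurations, $k-2$ of the first $k-1$ points lie on a line $\ell$, and the other two points lie off $\ell$. There are $k-1$ choices for the labels on $\ell$. Up to $\mathrm{PGL}_3$, such a configuration is determined by its points on $\ell$ together with the point $q$ where $\ell$ meets the line through the other two. By \eqref{eq:delta}, we have $\beta=k-4$ if $q$ belongs to the configuration, and $\beta=k-3$ otherwise. The contribution to $G_k$ is therefore
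\[
(k-1)\,\varepsilon_{k-2}\left((k-2)t^{k-4}+(4-k)t^{k-3}\right).
\]
Its value and its derivative at $t=1$ are the second terms.
\end{proof}

We now have $k$ linear conditions on $G_k$. They determine the coefficients with $\delta<k$ once those with $\delta\ge k$ are known. For small $k$ the latter come from very few matroids. Among them are the Fano and M\"obius--Kantor configurations, which play a similar role in Glynn's count of arcs in finite planes \cite{Gly}.

\begin{lemma}\label{lem:low}
We have $G_7\equiv210t^3\pmod{t^4}$ and
\[
G_8\equiv-1008t^4+672t^5+7840t^6-58800t^7\pmod{t^8}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:delta}, we must list the connected configurations with $k\in\{7,8\}$ and $\delta\ge k$.

Suppose that no line has four points. Each point lies on at most three lines with three points, so $\delta\le k$. Equality holds only for the unique $7_3$ and $8_3$ configurations \cite{Gru}. The first is the Fano plane, which is not realizable over $\CC$. The second is the M\"obius--Kantor configuration. It has $8!/48=840$ labelings, and its realization space consists of two points.

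Otherwise, take a line with the largest number of points as the line at infinity. Call its points the \emph{marked directions}, and let $h\ge2$ be the number of affine points. A line through $i\ge2$ affine points contributes $\binom i2$ to $\delta$ if its direction is marked, and $i-1$ less if it is not. Let $\lambda$ be the sum of these losses. Then
\[
\delta=\binom{k-h-1}{2}+\binom h2-\lambda.
\]
So $\delta\ge k$ means either $k=7$, $h=2$, $\lambda=0$, or $k=8$, $h\in\{2,3,4\}$, $\lambda\le1$. In particular, at most one direction spanned by affine points is unmarked, and it is spanned by a single pair.

Table~\ref{tab:strata} lists the possible shapes. Four collinear affine points do not occur: if their direction is unmarked then $\lambda=3$, and if it is marked then their line has more points than the line at infinity. A quadrangle without parallel sides spans six directions, so it has $\lambda\ge2$. Three pairs of parallel sides would realize the Fano plane.

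To count the matroids in a row of the table, we choose in turn the labels at infinity, the collinear triple or parallel sides if there is a choice, the unmarked direction if there is one, and an injection of the other spanned directions into the labels at infinity. We divide by two in the rows with two lines of four points.

It remains to justify the realization spaces. Up to translations and dilations, a pair, a triangle, and a collinear triple with one further point are each determined by the directions they span, and these can be any distinct directions. A collinear triple alone has its ratio as a further parameter in $\cM_{0,4}$. A parallelogram is unique up to affine maps. When one diagonal is unmarked, the spare marked direction must avoid the four spanned ones. A trapezoid is determined up to affine maps by the signed ratio of its parallel sides, which lies in $\CC\setminus\{0,\pm1\}$. Adding up the rows gives the two congruences.
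\end{proof}

\begin{table}[t]
\centering\small
\begin{tabular}{clcllrc}
\toprule
$k$&affine points&$\lambda$&no.\ matroids&$\cR(M)$&$\chi$&$\beta$\\
\midrule
7&pair&0&$21\cdot5$&$\cM_{0,5}$&$2$&3\\
\midrule
8&pair&0&$28\cdot6$&$\cM_{0,6}$&$-6$&4\\
&pair&1&$28$&$\cM_{0,7}$&$24$&5\\
&collinear triple&0&$56\cdot5$&$\cM_{0,5}\times\cM_{0,4}$&$-2$&6\\
&triangle&0&$56\cdot60$&$\cM_{0,5}$&$2$&6\\
&triangle&1&$56\cdot3\cdot20$&$\cM_{0,6}$&$-6$&7\\
&collinear triple and a point&0&$70\cdot4\cdot24/2$&$\cM_{0,4}$&$-1$&6\\
&collinear triple and a point&1&$70\cdot4\cdot3\cdot24/2$&$\cM_{0,5}$&$2$&7\\
&parallelogram&0&$70\cdot3\cdot24$&one point&$1$&6\\
&parallelogram&1&$70\cdot3\cdot2\cdot24$&$\PP^1$ minus 4 points&$-2$&7\\
&trapezoid&1&$70\cdot3\cdot4\cdot24$&$\CC\setminus\{0,\pm1\}$&$-2$&7\\
\midrule
8&(M\"obius--Kantor)&&$840$&two points&$2$&7\\
\bottomrule
\end{tabular}
\caption{The realizable simple connected matroids of rank three with $k\in\{7,8\}$ and $\delta\ge k$.}
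\label{tab:strata}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:rank3}]
By Theorem~\ref{thm:main} and Corollary~\ref{cor:duality}, we must show that Table~\ref{tab:coefficients} lists the coefficients of $C_{m+1}$. Lemma~\ref{lem:moments} gives
\[
G_k(1)=1,\,7,\,-24,\,96,\,-468\quad\text{and}\quad G'_k(1)=1,\,1,\,-14,\,106,\,-804
\]
for $k=4,\dots,8$. With \eqref{eq:CG}, these are the columns $j=0,1$ of Table~\ref{tab:moments}.

We treat $a=5,6,7,8$ in this order. The rest of row $a$ of Table~\ref{tab:moments} follows from \eqref{eq:F2}, \eqref{eq:rec3} and the polynomials $C_j$ with $j<a$. The polynomial $C_a$ has no constant term and degree at most $\binom{a-2}2$. Lemma~\ref{lem:low} and \eqref{eq:CG} give $c_1,c_2,c_3$ for $a=7$ and $c_1,\dots,c_7$ for $a=8$. So in each case at most $a$ coefficients are unknown. They satisfy the Vandermonde system
\[
\sum_bc_bb^j=F_3(a,j),\qquad 0\le j\le a-1,
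\]
which has at most one solution. Substitution shows that the solutions are $C_5=2t^3-10t^2+25t$ and the three rows of Table~\ref{tab:coefficients}. The polynomials needed in \eqref{eq:CG} along the way are
\begin{align*}
G_5&=2t^3-10t^2+15t,\\
G_6&=26t^6-120t^5+190t^4-90t^3-30t^2,\\
G_7&=1272t^{10}-6720t^9+13650t^8-12600t^7+4130t^6+840t^5-686t^4+210t^3.\qedhere
\end{align*}
\end{proof}

\begin{table}[t]
\centering\small
\begin{tabular}{r|rrrrrrrr}
\toprule
$j$&0&1&2&3&4&5&6&7\\
\midrule
$a=5$&$17$&$11$&$3$&$-1$&$27$&&&\\
$a=6$&$146$&$66$&$6$&$6$&$-114$&$1686$&&\\
$a=7$&$922$&$302$&$10$&$2$&$370$&$-3118$&$903250$&\\
$a=8$&$4887$&$1191$&$15$&$15$&$-993$&$42351$&$8381535$&$1705868655$\\
\bottomrule
\end{tabular}
\caption{The moments $F_3(a,j)$ for $j<a$.}
\label{tab:moments}
\end{table}

\begin{example}
Theorem~\ref{thm:rank3} gives the following ML degrees in rank three.
\[
\begin{array}{c|ccccc}
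(m,n)&(5,5)&(5,6)&(6,6)&(6,7)&(7,7)\\ \hline
\mldeg&61\,326&862\,326&56\,475\,602&1\,703\,003\,410&140\,169\,475\,167
\end{array}
\]
The first value agrees with the numerical computation in \cite{HRS}. The leading coefficients $26$, $1272$ and $188112$ in Table~\ref{tab:coefficients} agree with the known Euler characteristics of $X(3,6)$, $X(3,7)$ and $X(3,8)$ \cite{CEGM,CUZ,ABF}. None of these four numbers was an input to the proof.
\end{example}

\begin{remark}
The smallest case in which we have not evaluated the sum is $(m,r)=(7,4)$. It involves the matroids of rank four on eight elements.
\end{remark}

\subsection{Growth of the ML degree}

We use a standard consequence of the irreducibility of the likelihood correspondence \cite{HS}: for generic data, all critical points are non-degenerate and lie in any prescribed dense open subset of the model. The degeneration in the next lemma is a soft limit in the sense of \cite{CUZ,ABF}.

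\begin{lemma}\label{lem:soft}
If $m,n\ge r$, then $\mldeg(V^r_{m,n+1})\ge\binom{m-1}{r-1}\mldeg(V^r_{m,n})$.
\end{lemma}

\begin{proof}
Describe a general matrix of rank $r$ by its column space $L$, its column sums $y_j$, and its normalized columns $x_j\in U_{\widehat L}$. The log-likelihood is $\sum_{ij}u_{ij}\log y_j+\sum_{ij}u_{ij}\log x_{ij}$. The first sum has one critical point on $\sum y_j=1$, so it suffices to count critical points of the second. For generic $u$, the matroid $M_{\widehat L}$ is uniform at each of them.

Append a column $\eta v$ to the data, with $v$ generic, and divide the critical equations for $x_{n+1}$ by $\eta$. At $\eta=0$ the system is block triangular. It consists of the old equations and the critical equations of $\sum_iv_i\log x_{i,n+1}$ on $U_{\widehat L}$. By Theorem~\ref{thm:FK} and \eqref{eq:chiU}, the latter have $\binom{m-1}{r-1}$ non-degenerate solutions over each old solution. By the implicit function theorem, all these solutions persist for small $\eta\ne0$ and then for nearby generic data.
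\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The realization space of the uniform matroid is $X(r,m+1)$. So the limit follows from Theorem~\ref{thm:main} and \eqref{eq:betabound}. For the bounds, Corollary~\ref{cor:duality} lets us assume $\rho=r-1$.

Start from $\mldeg(V^r_{r,r})=1$. Add columns and rows alternately until the format is $m\times m$, and then add $n-m$ columns. We apply Lemma~\ref{lem:soft} or its transpose at each step. Since $\binom{k-1}{\rho}\ge(k/2\rho)^\rho$ for $k\ge r$, and $k/2\rho\le1$ for $k<r$, we get
\[
\mldeg(V^r_{m,n})\ge\left(\frac m{2\rho}\right)^{\rho(n-m)}\prod_{k=1}^{m-1}\left(\frac k{2\rho}\right)^{2\rho}\ge\left(\frac{m}{2e\rho}\right)^N.
\]
The last step uses $(m-1)!\ge(m/e)^{m-1}$.

For the upper bound we use a variant of the kernel formulation in \cite{HRS}. Let $u$ be generic with total sum one, row sums $\alpha$ and column sums $\gamma$. The model is invariant under scaling rows and columns, so a critical point $P$ has the same marginals as $u$. Thus $P-\alpha\gamma^T=P-P\mathbf 1\mathbf 1^TP$ has rank $\rho$ and zero marginals. By genericity, it factors uniquely as $AB$, where $A$ is $m\times\rho$ with top block $I_\rho$, $\mathbf 1^TA=0$ and $B\mathbf 1=0$. The pair $(A,B)$ has $D\le N$ free entries. With a new $m\times n$ matrix of unknowns $Q$, the critical equations are
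\[
(\alpha\gamma^T+AB)_{ij}(1+q_{ij})=u_{ij},\qquad[\alpha\mid A]^TQ=0,\qquad Q\,[\gamma\mid B^T]=0.
\]
They have degree at most two in $(A,B)$ and at most one in $Q$. Distinct critical points give distinct isolated solutions. These remain isolated when we pass to $mn+D$ general linear combinations of the equations. The bihomogeneous B\'ezout bound and the inequality $N\ge\rho n$ now give
\[
\mldeg(V^r_{m,n})\le2^N\binom{mn+N}{N}\le\left(2e\left(1+\frac m\rho\right)\right)^N\le\left(\frac{11m}\rho\right)^N.\qedhere
\]
\end{proof}

\section{Tensors and Symmetric Matrices}

\subsection{Latent class models}

Let $Z\subseteq\Gr(r,m)$ be an irreducible closed subvariety. We write $V_{Z,n}\subseteq\PP^{mn-1}$ for the variety of matrices whose columns lie in a common subspace $L\in Z$, and we assume that $V_{Z,n}^\circ$ is non-empty.

\begin{theorem}\label{thm:latent}
If $n\ge\dim Z+r$, then
\[
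\mldeg(V_{Z,n})=(-1)^{\dim Z}\int_Z\Eu_Z(L)\,\beta(M_{\widehat L})^n\,d\chi.
\]
\end{theorem}

\begin{proof}
Let $V$ be the affine cone over $V_{Z,n}$, and let $Y\subseteq\Gr(r,m)\times\CC^{m\times n}$ be the vector bundle over $Z$ with fiber $L^n$. Then $\Eu_Y(L,P)=\Eu_Z(L)$. The projection $\pi:Y\to V$ is proper, and it is an isomorphism over the matrices of rank $r$. Writing $\pi_*$ for integration along the fibers, we therefore have
\[
\pi_*\Eu_Y=\Eu_V+\sum_Wa_W\Eu_W,
\]
where the $W$ are irreducible varieties of matrices of rank less than $r$.

Suppose that $a_W\ne0$. Characteristic cycles are compatible with proper pushforward \cite{Ken}. Hence, for each $(P,Q)$ in the conormal variety of $W$, the covector $(0,Q)$ lies in the conormal variety of $Y$ at some point $(L,P)$. Every covector in the latter annihilates the fiber $L^n$, so $Q\in(L^\perp)^n$. The matrices of rank less than $r$ have codimension $n-r+1$ in $L^n$. The possible triples $(L,P,Q)$ thus form a set of dimension at most
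\[
\dim Z+mn-(n-r+1)<mn.
\]
This is a contradiction, because the conormal variety of $W$ has dimension $mn$.

So $\pi_*\Eu_Y=\Eu_V$, and the integral in Theorem~\ref{thm:FK} equals $\int_Z\Eu_Z(L)\chi(Y_L)\,d\chi$. By Lemma~\ref{lem:fiber} we have $\chi(Y_L)=(-1)^{rn-1}\beta(M_{\widehat L})^n$. The claim follows since $\dim V_{Z,n}=\dim Z+rn-1$.
\end{proof}

\begin{corollary}
Fix $m_1,\dots,m_k$ and $r\le m=m_1\cdots m_k$. There are integers $c_b$, for $1\le b\le\binom{m-1}{r-1}$, such that the $r$th secant variety of $\PP^{m_1-1}\times\dots\times\PP^{m_k-1}\times\PP^{n-1}$ has ML degree $\sum_bc_bb^n$ for all $n\ge r\left(1+\sum_i(m_i-1)\right)$.
\end{corollary}

\begin{proof}
Let $Z$ be the closure of the set of spans of $r$ independent rank one tensors of format $m_1\times\dots\times m_k$. The secant variety is $V_{Z,n}$, and $\dim Z\le r\sum_i(m_i-1)$. Apply Theorem~\ref{thm:latent} and \eqref{eq:betabound}.
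\end{proof}

\subsection{Symmetric matrices of rank two}

A symmetric matrix of rank at most two has the form $xy^T+yx^T$. Accordingly, let
\[
Y=\Big\{(x,y)\in\CC^n\times\CC^n:\sum_ix_i=\sum_iy_i=1,\ \ x_iy_j+x_jy_i\ne0\text{ for all }i\le j\Big\}.
\]

\begin{lemma}\label{lem:fubini}
We have $\chi(Y)=f_n$.
\end{lemma}

\begin{proof}
All coordinates of a point of $Y$ are non-zero. Send $(x,y)$ to $t=(y_i/x_i)_i\in(\CC^*)^n/\CC^*$. This point satisfies $t_i+t_j\ne0$ for all $i,j$. The fiber over any such $t$ is the complement in $\PP^{n-1}$ of the arrangement given by the columns of $[I_n\mid w]$, where $w$ has rows $(1,t_i)$. If $t$ has $k$ distinct entries, then the dual matroid has rank two and $k+2$ parallel classes. Its beta invariant is $k$, as in the case of $\PP^1\times\PP^{n-1}$ in \cite{CHKO}. So the fiber has Euler characteristic $(-1)^{n-1}k$.

Fix the partition of $[n]$ into $k$ blocks on which $t$ is constant, and scale the first value to one. The $i$th value ranges over $\CC^*$ minus $2(i-1)$ points. This stratum of the base has Euler characteristic $(-2)^{k-1}(k-1)!$. Therefore
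\[
\chi(Y)=\sum_{k\ge1}(-1)^{n-k}2^{k-1}k!\stir nk.
\]
The exponential generating function of these numbers is $\sum_{k\ge1}2^{k-1}(1-e^{-z})^k=(2-e^z)^{-1}-1$, which is that of $(f_n)_{n\ge1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Let $e_1$ and $e_2$ be the Euler characteristics of the loci of rank one and rank two in $(W^2_n)^\circ$. By unique factorization of quadratic forms, the map $Y\to(W^2_n)^\circ$ has two points over each matrix of rank two. It has a single point, with $x=y$, over each matrix of rank one. Hence $e_1=(-1)^{n-1}$, and $2e_2+e_1=f_n$ by Lemma~\ref{lem:fubini}.

Near a matrix of rank one, the Schur complement identifies $W^2_n$ with the product of a smooth variety and the cone over the second Veronese embedding of $\PP^{n-2}$. The Euler obstruction at the vertex of the cone over a smooth projective variety is the Euler characteristic of the complement of a general hyperplane section \cite{BLS}. Here this is the complement of a smooth quadric in $\PP^{n-2}$, so the value is $(1+(-1)^n)/2$. Since $\dim W^2_n=2n-2$ is even, Theorem~\ref{thm:FK} gives
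\[
\mldeg(W^2_n)=e_2+\frac{1+(-1)^n}{2}\,e_1=\frac{f_n-1}{2}.
\]
The ranks $2$ and $n-1$ have the same ML degree by the duality theorem for symmetric matrices in \cite{DR}.
\end{proof}

\begin{example}
The Fubini numbers $13,75,541,4683$ give the four values recorded in \cite{HRS}. The next two are $\mldeg(W^2_7)=23646$ and $\mldeg(W^2_8)=272917$.
\end{example}

\begin{thebibliography}{CHKO24}
\small\setlength{\itemsep}{0pt}

\bibitem[ABF$^+$23]{ABF} D.~Agostini, T.~Brysiewicz, C.~Fevola, L.~K\"uhne, B.~Sturmfels, and S.~Telen. Likelihood degenerations. With an appendix by T.~Lam. \emph{Adv. Math.}, 414:108863, 2023.

\bibitem[BLS00]{BLS} J.-P.~Brasselet, D.~T.~L\^e, and J.~Seade. Euler obstruction and indices of vector fields. \emph{Topology}, 39:1193--1208, 2000.

\bibitem[BO92]{BO} T.~Brylawski and J.~Oxley. The Tutte polynomial and its applications. In \emph{Matroid Applications}, pages 123--225. Cambridge University Press, 1992.

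\bibitem[CEGM19]{CEGM} F.~Cachazo, N.~Early, A.~Guevara, and S.~Mizera. Scattering equations: from projective spaces to tropical Grassmannians. \emph{J. High Energy Phys.}, 2019(6):39.

\bibitem[CHKO24]{CHKO} O.~Clarke, S.~Ho\c{s}ten, N.~Kushnerchuk, and J.~Oldekop. Matroid stratification of ML degrees of independence models. \emph{Algebr. Stat.}, 15:199--223, 2024.

\bibitem[Cra67]{Cra} H.~Crapo. A higher invariant for matroids. \emph{J. Combin. Theory}, 2:406--417, 1967.

\bibitem[CUZ20]{CUZ} F.~Cachazo, B.~Umbert, and Y.~Zhang. Singular solutions in soft limits. \emph{J. High Energy Phys.}, 2020(5):148.

\bibitem[DR14]{DR} J.~Draisma and J.~I.~Rodriguez. Maximum likelihood duality for determinantal varieties. \emph{Int. Math. Res. Not.}, 2014(20):5648--5666.

\bibitem[FK00]{FK} J.~Franecki and M.~Kapranov. The Gauss map and a noncompact Riemann--Roch formula for constructible sheaves on semiabelian varieties. \emph{Duke Math. J.}, 104:171--180, 2000.

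\bibitem[GGR19]{GGR} T.~Gaffney, N.~Grulha, and M.~Ruas. The local Euler obstruction and topology of the stabilization of associated determinantal varieties. \emph{Math. Z.}, 291:905--930, 2019.

\bibitem[Gly88]{Gly} D.~Glynn. Rings of geometries II. \emph{J. Combin. Theory Ser. A}, 49:26--66, 1988.

\bibitem[Gr\"u09]{Gru} B.~Gr\"unbaum. \emph{Configurations of Points and Lines}. American Mathematical Society, 2009.

\bibitem[HKS05]{HKS} S.~Ho\c{s}ten, A.~Khetan, and B.~Sturmfels. Solving the likelihood equations. \emph{Found. Comput. Math.}, 5:389--407, 2005.

\bibitem[HRS14]{HRS} J.~Hauenstein, J.~I.~Rodriguez, and B.~Sturmfels. Maximum likelihood for matrices with rank constraints. \emph{J. Algebr. Stat.}, 5:18--38, 2014.

\bibitem[HS14]{HS} J.~Huh and B.~Sturmfels. Likelihood geometry. In \emph{Combinatorial Algebraic Geometry}, Lecture Notes in Math. 2108, pages 63--117. Springer, 2014.

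\bibitem[Huh13]{Huh} J.~Huh. The maximum likelihood degree of a very affine variety. \emph{Compos. Math.}, 149:1245--1266, 2013.

\bibitem[Ken90]{Ken} G.~Kennedy. MacPherson's Chern classes of singular algebraic varieties. \emph{Comm. Algebra}, 18:2821--2839, 1990.

\bibitem[Mac74]{Mac} R.~MacPherson. Chern classes for singular algebraic varieties. \emph{Ann. of Math.}, 100:423--432, 1974.

\bibitem[RW17]{RW} J.~I.~Rodriguez and B.~Wang. The maximum likelihood degree of mixtures of independence models. \emph{SIAM J. Appl. Algebra Geom.}, 1:484--506, 2017.

\bibitem[Zha18]{Zha} X.~Zhang. Chern classes and characteristic cycles of determinantal varieties. \emph{J. Algebra}, 497:55--91, 2018.

\end{thebibliography}

\end{document}
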